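# One-way definability of two-way weighted automata, and the Hadamard quotient theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-way automata with weights in a field, such as two-way probabilistic automata, compute the pointwise quotients of rational series. They are strictly more expressive than one-way weighted automata. We characterize, in characteristic zero, those that have a one-way equivalent. This happens if and only if iterating any single factor of the input yields a linear recurrence sequence, and if and only if all values lie in a finitely generated ring. The second criterion extends the Hadamard quotient theorem, conjectured by Pisot and proved by van der Poorten, from one letter to arbitrary alphabets. We show that one-way definability is decidable, in elementary time for rational weights. The same technique decides one-way definability of two-way transducers with outputs in a linear group, and of non-functional transducers with unary output when runs are counted.

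## I. Introduction

A finite automaton gains no expressive power from moving its head in both directions [1], [2]. This classical fact fails once the automaton has to compute a value. The two standard kinds of values are words, produced by transducers, and numbers, produced by weighted automata. In both cases two-way machines are strictly stronger, while only one-way machines avoid re-reading their input. This leads to the *one-way definability problem*: does a given two-way machine have a one-way equivalent?

For functional transducers, Filiot, Gauwin, Reynier and Servais [3] proved the problem decidable. Baschenis, Gauwin, Muscholl and Puppis [4] then obtained an elementary algorithm, by reducing the question to a periodicity condition on pairs of loops of a run. Both proofs use that the output comes from a single run, which visits each position a bounded number of times. Without functionality the problem is undecidable [5].

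We consider machines whose result depends on all runs at once, namely two-way automata with weights in a field. The main examples are two-way probabilistic automata, and non-deterministic machines whose runs are counted. An input may now have infinitely many runs, with no bound on the number of visits.

These automata compute exactly the pointwise, or *Hadamard*, quotients of rational series. One-way definability therefore asks when such a quotient is rational. Over one letter this is the subject of a conjecture of Pisot, proved by van der Poorten [9], [10]: a quotient of linear recurrence sequences is a linear recurrence sequence whenever its terms lie in a finitely generated ring. To our knowledge, neither this theorem nor the decidability of one-way definability was known for larger alphabets.

We prove both. As in [4], the key is that every obstruction can be seen on loops: if a two-way automaton is not one-way definable, it already fails on some family of inputs $uw^nv$. For rational weights we obtain an algorithm of elementary complexity.

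*Related work.* The connection between two-way automata and Hadamard quotients goes back to Anselmo and Bertoni [6], and was developed by Lombardy and his coauthors [7], [8].

The closest earlier results concern the numerator $1$. Bell and Smertnig [11] showed that a rational series has a rational pointwise inverse on its support if and only if its non-zero values lie in a finitely generated group, and if and only if it has an unambiguous automaton. They also showed this to be decidable [12]. In characteristic zero, our theorem extends their arithmetic criterion and their decidability result to arbitrary numerators. A pumping criterion for unambiguity of polynomially ambiguous automata appears in [13].

Our proofs use Zariski closures of sets of matrices. Closures of finitely generated groups were computed by Derksen, Jeandel and Koiran [14], with elementary bounds in [16]. Closures of monoids were computed by Hrushovski, Ouaknine, Pouly and Worrell [15]. We borrow from [14] the growing of a connected subgroup, from [15] the induction on ranks with exterior powers, and from [11] the use of irreducible sets as states.

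*Overview.* Section II introduces the models, and Section III states the main result. Section IV shows that finitely many families of loops are dense among all inputs. Section V turns the condition on loops into a divisibility property. Section VI builds the one-way automaton and gives the algorithm, and Section VII treats transducers. The bounds behind the complexity claim are in the appendix.

## II. Preliminaries

Throughout, $K$ is a field of characteristic zero, $\Omega$ is an algebraic closure of $K$, and $\Sigma$ is a finite alphabet. In algorithmic statements, $K$ is given explicitly as a finite extension of some $\mathbb Q(t_1,\dots,t_k)$.

**One-way automata.** A *one-way automaton* with $d$ states consists of a row vector $\lambda$, a morphism $\mu:\Sigma^*\to K^{d\times d}$ and a column vector $\alpha$. It computes the series $w\mapsto\lambda\mu(w)\alpha$, and such series are called *rational*. We use the following standard facts [17].

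- Rational series are effectively closed under linear combinations and pointwise products.
- A non-zero series computed with $d$ states is non-zero on some word of length less than $d$. In particular, equality is decidable.
- Over one letter, the rational series are the linear recurrence sequences.

**Two-way automata.** A *two-way automaton* has a finite set $Q$ of states, initial and final weight vectors $\iota,\varphi$, and matrices $L_a,R_a\in K^{Q\times Q}$ for $a\in\Sigma\cup\{\vdash,\dashv\}$. These give the weights of left and right moves, with $L_\vdash=R_\dashv=0$.

On input $w$ the tape is $a_1\cdots a_n={\vdash}w{\dashv}$, and configurations are pairs of a state and a position. Let $M_w$ be the matrix of transition weights between configurations. Its block $(i,i-1)$ is $L_{a_i}$, its block $(i,i+1)$ is $R_{a_i}$, and all other blocks are zero. Runs start and end at position $1$, so we view $\iota$ and $\varphi$ as vectors supported by that position.

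The *domain* of the automaton is the set of words $w$ for which $I-M_w$ is invertible. Its *value* on such a word is
$$\iota\,(I-M_w)^{-1}\varphi .$$
This is the total weight of all runs whenever $\sum_k M_w^k$ converges. The automaton is *one-way definable* if some rational series agrees with it on its domain.

The next lemma is essentially known [6], [8].

**Lemma 1.** *The partial functions computed by two-way automata are exactly, and effectively, the quotients $A/B$ of rational series, with domain $\{w: B(w)\ne0\}$.*

*Proof.* Given a two-way automaton, put
$$B(w)=\det(I-M_w),\qquad A(w)=\det(I-M_w+\varphi\iota)-B(w).$$
The matrix determinant lemma shows that the value is $A(w)/B(w)$.

Both matrices are block tridiagonal, and their $i$-th block row depends only on $a_i$. Expand the determinant over permutations, choosing the columns for one block row at a time. After block row $i$, all columns of the blocks before $i$ must have been used, and none after block $i+1$ can have been. So it suffices to remember the used columns of blocks $i$ and $i+1$. These also determine the contribution of the next choices to the sign. Each determinant is thus computed by a one-way automaton with $4^{|Q|}$ states.

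Conversely, let $A,B$ be given. From its initial configuration, let a two-way automaton either simulate a one-way automaton for $1-B$ and walk back to that configuration, or simulate one for $A$ and walk back to a final state. All cycles pass through the initial configuration, and the simple ones have total weight $1-B(w)$. Hence $\det(I-M_w)=B(w)$, and the value is $A(w)/B(w)$. ∎

The lemma also covers the acceptance probability of any two-way probabilistic automaton. One first deletes the configurations from which acceptance is impossible, which makes $I-M_w$ invertible. Being such a configuration is a regular property, so the one-way automata can guess and check it unambiguously.

**Algebraic sets.** Closures, irreducibility and dimension refer to the Zariski topology over $\Omega$. An irreducible set that is contained in a finite union of closed sets lies in one of them. We also use three standard facts about linear algebraic groups [18], [19].

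- A non-empty closed subsemigroup is a subgroup.
- The quotient by a closed normal subgroup is again a linear algebraic group.
- In characteristic zero, a linear group of finite exponent is finite (Burnside).

## III. Two-way automata vs one-way automata

We begin with some examples.

**Example 2.**

1. On input $a^n$, start a symmetric random walk just to the right of $\vdash$, and stop it at either endmarker. It reaches $\dashv$ with probability $1/(n+1)$, which is not one-way definable. Its expected duration is $n$, which is.
2. The quotient $(2^{kn}-1)/(2^n-1)$ on $a^n$ has a two-way automaton whose number of states does not depend on $k$. It is one-way definable, but needs $k$ states. So no construction whose size depends only on the number of states, such as one by crossing sequences, can solve the problem.
3. Let $\mu:\Sigma^*\to\mathrm{SL}_2(\mathbb Z)$ be a morphism, and write $\mu(w)=\left(\begin{smallmatrix}x&y\\ z&t\end{smallmatrix}\right)$. The quotient $(yz+1)/x$ is one-way definable, since it equals $t$. But $x$ does not divide $yz+1$ as a polynomial. The answer thus depends on the polynomial identities satisfied by all the matrices $\mu(w)$.

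The main result is the following.

**Theorem 3.** *Let $F$ be computed by a two-way automaton over $K$. The following are equivalent:*

- **P1)** *The automaton is one-way definable.*
- **P2)** *For all words $u,w,v$ there is a linear recurrence sequence $(c_n)$ such that $c_n=F(uw^nv)$ whenever the latter is defined.*
- **P3)** *The values of $F$ lie in a finitely generated subring of $K$.*

*These conditions are decidable, in elementary time if $K=\mathbb Q$. When they hold, an equivalent one-way automaton can be computed.*

Over $\mathbb Q$, condition P3 says that only finitely many primes divide the denominators of the values. By Lemma 1, the implication from P3 to P1 is the Hadamard quotient theorem for arbitrary alphabets. Its best known form reads as follows.

**Corollary 4.** *Let $A,B:\Sigma^*\to\mathbb Z$ be rational series such that $B(w)$ is non-zero and divides $A(w)$ for every word $w$. Then $A/B$ is rational.*

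Clearly P1 implies P2. It also implies P3, since the weights of a one-way automaton generate a ring that contains all its values. The implication from P3 to P2 is the one-letter theorem, applied to $A(uw^nv)$ and $B(uw^nv)$. The algorithm does not depend on it.

**Theorem 5** (van der Poorten [9], [10]). *Let $(a_n)$ and $(b_n)$ be linear recurrence sequences over $K$. Suppose that the quotients $a_n/b_n$ with $b_n\neq0$ lie in a finitely generated subring of $K$. Then some linear recurrence sequence $(c_n)$ satisfies $c_n=a_n/b_n$ whenever $b_n\ne0$.*

The next three sections prove that P2 implies P1, and give the algorithm. By Lemma 1 and a direct sum, we may fix a morphism $\mu:\Sigma^*\to K^{d\times d}$ and write
$$F=A/B,\qquad A(w)=\lambda\mu(w)\alpha,\qquad B(w)=\lambda\mu(w)\beta .$$

## IV. Untangling products of matrices

The monoid $\mu(\Sigma^*)$ is usually infinite, so idempotent loops and factorization forests are not directly available. We show instead that finitely many expressions without nested iteration are dense in it.

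**Clean words.** The *rank* of a word $w$ is the rank of $\mu(w)$. The word is *stable* if $ww$ has the same rank as $w$. It is *clean* if, in addition, the non-zero eigenvalues of $\mu(w)$ generate a torsion-free group $\Gamma_w$.

There is a number $p$ such that $w^p$ is clean for every word $w$. Indeed, the entries of all $\mu(w)$ lie in one finitely generated field, and the eigenvalues of $\mu(w)$ generate an extension of degree at most $d!$ of it. Only finitely many roots of unity have degree at most $d!$ over that field. We let $p$ be a common multiple of their orders and of $d$.

For a clean word $w$, let $R_w$ be the ring of functions of $n\ge1$ spanned over $\Omega$ by the functions $n^j\gamma^n$, with $j\ge0$ and $\gamma\in\Gamma_w$. These functions are linearly independent, even when restricted to large $n$. Choosing a basis of $\Gamma_w$ therefore identifies $R_w$ with a ring $\Omega[n,t_1^{\pm1},\dots,t_s^{\pm1}]$. By the Jordan form, the entries of $\mu(w)^n$ belong to $R_w$.

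**Patterns and cells.** A *pattern* is an expression
$$\pi=u_0\,w_1^+\,u_1\cdots w_k^+\,u_k\qquad(k\ge0)$$
whose *loops* $w_1,\dots,w_k$ are clean. Its *size* is $|u_0w_1u_1\cdots w_ku_k|$. Its *words* are the words $\pi(\bar n)=u_0w_1^{n_1}u_1\cdots w_k^{n_k}u_k$ with all $n_j\ge1$.

The entries of $\mu(\pi(\bar n))$ belong to the ring $R_\pi=R_{w_1}\otimes\dots\otimes R_{w_k}$ of functions of $\bar n$. This is again a ring of polynomials in ordinary and invertible variables, hence a unique factorization domain.

The *cell* $X_\pi$ is the closure of the set of all matrices $\mu(\pi(\bar n))$. Its coordinate ring embeds into $R_\pi$, so it is irreducible. We also have $X_\pi X_{\pi'}\subseteq X_{\pi\pi'}$.

A set of matrices is *coverable* if it lies in a finite union of cells. Finite unions and finite products of coverable sets are coverable.

**Theorem 6.** *The set $\mu(\Sigma^*)$ is coverable. If $K=\mathbb Q$ and $h\ge2$ bounds the bit size of the matrices $\mu(a)$, then patterns with at most $c$ loops and size at most $h^c$ suffice, where $c$ is an elementary function of $d$.*

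We prove the first statement here and the second in the appendix. We need two lemmas.

**Lemma 7.** *Let $\Phi$ be a polynomial of degree at most $\delta$ in the entries of a $d\times d$ matrix, and let $\ell=(\delta+1)^{d^2}$. If $\Phi(\mu(w))\ne0$ for some word $w$, then this holds for a word of length at most $\ell$. If it holds for a word of a pattern, then it holds for one whose exponents are all at most $\ell$.*

*Proof.* The polynomials of degree at most $\delta$ form a space of dimension at most $\ell$, which is preserved by the substitutions $x\mapsto x\mu(a)$. So $w\mapsto\Phi(\mu(w))$ is computed with $\ell$ states, which gives the first claim. For the second, note that the value satisfies a linear recurrence of order at most $\ell$ in each exponent, and treat the exponents in turn. ∎

**Groups.** Let $g$ be a stable word of rank $r$. The matrices with the same row space and column space as $\mu(g)$ form a group $\mathbb G\cong\mathrm{GL}_r(\Omega)$, whose identity we denote by $e$.

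Let $W_g$ be the set of words of rank $r$ of the form $gxg$. Their matrices lie in $\mathbb G$, so $W_g$ is closed under concatenation. The closure $G_g$ of $\mu(W_g)$ in $\mathbb G$ is therefore a group.

**Lemma 8.** *The group $G_g$ is coverable.*

*Proof.* We use patterns $\pi$ whose words all lie in $W_g$, and write $N_\pi=X_\pi\cap\mathbb G$. This is an irreducible closed subset of $G_g$.

For $z\in W_g$ and $\pi=(z^p)^+$, the set $N_\pi$ is a closed subsemigroup of $\mathbb G$, hence a subgroup. So it contains $e$, and the cell of $z^{p-1}(z^p)^+$ contains the inverse $\mu(z)^{-1}$ taken in $\mathbb G$.

Start with $\pi=(g^{2p})^+$. Writing $N=N_\pi$, apply the following rules as long as possible.

1. If $NN\not\subseteq N$, replace $\pi$ by $\pi\pi$.
2. If $\mu(z)^p\notin N$ for some $z\in W_g$, replace $\pi$ by $\pi\,(z^p)^+$.
3. If $\mu(z)N\mu(z)^{-1}\not\subseteq N$ for some $z\in W_g$, replace $\pi$ by $\pi\,z\,\pi\,z^{p-1}(z^p)^+$.

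In each rule, the cells of the old pattern and of the appended part both contain $e$. So the new $N$ contains the old one, as well as the elements that were missing. By irreducibility its dimension grows, and the process stops within $d^2$ rounds.

At the end, $N$ is a closed subgroup. It is normalized by $\mu(W_g)$ and contains the $p$-th powers of the elements of $\mu(W_g)$. By density, $N$ is normal in $G_g$ and $G_g/N$ has exponent dividing $p$. This quotient is therefore finite. So $G_g$ is a finite union of cosets $\mu(z)N$ with $z\in W_g$, and each of these lies in a cell. ∎

*Proof of Theorem 6, first statement.* We show by downward induction on $r$ that the matrices of the words of rank at least $r$ form a coverable set. For $r=d$ this is Lemma 8, with $g$ the empty word.

Let $r<d$, and let $\mathcal X$ be a finite set of patterns whose cells contain the matrices of all words of rank greater than $r$. Call a word *old* if its matrix lies in one of these cells. The empty word is old.

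Let $\mathcal Y$ consist of those patterns $\pi a$, with $\pi\in\mathcal X$ and $a\in\Sigma$, whose cell contains only matrices of rank at most $r$. In the cell of any other pattern $\pi a$, the matrices of words of rank greater than $r$ are dense. Such a cell is therefore contained in the union of the cells of $\mathcal X$. Consequently, if $u$ is old and $ua$ is not, then $\mu(ua)$ lies in a cell of $\mathcal Y$.

Take a word $w$ of rank $r$. By repeatedly cutting off the shortest prefix that is not old, we obtain
$$w=v_1\cdots v_m\,v',$$
where $v'$ is old and each $\mu(v_i)$ lies in a cell of $\mathcal Y$. Each $v_i$ has rank exactly $r$, because it is a factor of $w$.

If $r=0$, then either $w$ is old or $\{0\}$ is a cell of $\mathcal Y$, and we are done. For $r\geq1$ the induction step follows from two claims.

**Claim 1.** *The word $v_1\cdots v_m$ splits into at most $2\binom dr+1$ pieces, each of which is a single $v_i$ or a stable word $v_i\cdots v_j$.*

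Form the pieces from left to right. Starting at $v_i$, take the longest stable word $v_i\cdots v_j$, or $v_i$ alone if there is none.

The $r$-th exterior power of $\mu(v_i)$ has rank one. Write it as $\kappa_i\rho_i$, with a column vector $\kappa_i$ and a row vector $\rho_i$ of dimension $\binom dr$. Since $w$ has rank $r$, we have $\rho_i\kappa_{i+1}\ne0$ for all $i<m$. It follows that $v_i\cdots v_j$ is stable exactly when $\rho_j\kappa_i\neq0$.

Let the $k$-th piece start at $i_k$ and end at $j_k$. Then $\rho_{j_{k-1}}\kappa_{i_k}\ne0$. By maximality of the pieces, $\rho_{j_l}\kappa_{i_k}=0$ for $l>k$. So the square matrix $(\rho_{j_{2l-1}}\kappa_{i_{2k}})_{k,l}$, where $k,l$ range up to half the number of pieces, is triangular with non-zero diagonal. Its size is therefore at most $\binom dr$, which proves the claim.

**Claim 2.** *The matrices of the stable pieces lie in a coverable set that does not depend on $w$.*

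Let $z=v_i\cdots v_j$ be stable. Let $\pi,\pi'\in\mathcal Y$ be such that $\mu(v_i)\in X_\pi$ and $\mu(v_j)\in X_{\pi'}$. We look for words $g=g_1g_2$, $x$ and $y$, with $g_1$ a word of $\pi$, such that the four words
$$gg,\qquad gzg,\qquad g\,v_iy\,g,\qquad g\,xv_j\,g \tag{1}$$
have rank at least $r$.

If we allow $g_1=v_i$, this is achieved with $g=v_iy=xv_j=z$. For this choice, pick a non-zero $r\times r$ minor in each of the four matrices. Their product is a polynomial in $\mu(g_1),\mu(g_2),\mu(x),\mu(y)$, of degree at most $8d$ in each. It is non-zero when its first argument is the point $\mu(v_i)$ of $X_\pi$. By density, we may replace this argument by the matrix of a word $g_1$ of $\pi$.

Now apply Lemma 7 to the four arguments in turn. This bounds the exponents in $g_1$ and the lengths of $g_2,x,y$ in terms of $d$. So finitely many triples $(g,x,y)$ suffice for all $w$.

Since $g_1$ has rank at most $r$, the word $g$ is stable of rank $r$, and the last three words of (1) lie in $W_g$. Put
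$$\gamma=\mu(gv_iyg)^{-1}\,\mu(gzg)\,\mu(gxv_jg)^{-1}\in G_g,\qquad Z=\mu(v_iyg)\,\gamma\,\mu(gxv_j).$$
Then $\mu(g)\,(Z-\mu(z))\,\mu(g)=0$.

The columns of $Z-\mu(z)$ lie in the column space of $\mu(v_i)$. On this space $\mu(g)$ is injective, because $gv_i$ and $v_i$ have the same rank. Hence $(Z-\mu(z))\mu(g)=0$. The symmetric argument with rows and $v_j$ gives $Z=\mu(z)$. Therefore
$$\mu(z)\in X_\pi\,\mu(yg)\,G_g\,\mu(gx)\,X_{\pi'} .$$
There are finitely many sets of this form, and they are coverable by Lemma 8. This proves the claim and the theorem. ∎

## V. Loops and divisibility

For a pattern $\pi$, let $a_\pi,b_\pi\in R_\pi$ be the functions $A(\pi(\bar n))$ and $B(\pi(\bar n))$. We call $\pi$ *divisible* if $b_\pi=0$ or $b_\pi$ divides $a_\pi$ in $R_\pi$. This section shows that P2 makes every pattern divisible.

**Lemma 9.** *If P2 holds, then every pattern with one loop is divisible.*

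*Proof.* Let $\pi=uw^+v$, write $a=a_\pi$ and $b=b_\pi$, and assume $b\neq0$. By P2, some linear recurrence sequence $c$ satisfies $b\cdot(a-bc)=0$ for all $n\geq1$.

Consider the group generated by $\Gamma_w$ and the non-zero characteristic roots of $c$. Choose $t\geq1$ such that the $t$-th powers in this group form a torsion-free group $\Delta$. Substitute $n=tm$. For large $m$, the sequences $a,b,c$ then lie in the domain spanned by the functions $m^j\gamma^m$ with $\gamma\in\Delta$.

Since $\Gamma_w$ is torsion-free, the substitution embeds $R_w$ into this domain. So $b$ remains non-zero, and $a=bc$ there. Deleting from $c$ all terms whose base $\gamma$ is not the $t$-th power of an element of $\Gamma_w$ preserves this equation. It yields a quotient in $R_w$. ∎

**Proposition 10.** *If every pattern with one loop is divisible, then every pattern is divisible.*

*Proof.* Let $\pi$ have loops $w_1,\dots,w_k$. Write $a=a_\pi$ and $b=b_\pi$, and assume $b\ne0$. Fix $j$, and write $R_\pi=R'\otimes R_{w_j}$, where $R'$ is the ring of the other loops. We first show that $b$ divides $a$ in $\mathrm{Frac}(R')\otimes R_{w_j}$.

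View $a$ and $b$ as polynomials in the variables of $R_{w_j}$, with coefficients in $R'$. The highest and lowest exponents of a variable add up under multiplication. So there is a finite set of monomials that supports the quotient $a/b$ whenever it exists. The same set works after any specialization of the coefficients that keeps $b$ non-zero. Divisibility thus amounts to the solvability of one finite linear system with coefficients in $R'$.

Suppose that this system has no solution over $\mathrm{Frac}(R')$. Then its augmented matrix has a non-zero minor of size greater than the rank of its coefficient matrix. Since $R'$ is a domain of functions, we can fix the exponents of the other loops so that both this minor and $b$ remain non-zero. The rank of the coefficient matrix cannot grow under this specialization, so the system remains unsolvable. We obtain a pattern with the single loop $w_j$ that is not divisible, a contradiction.

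Now write $a/b$ in lowest terms in the unique factorization domain $R_\pi$, with denominator $b'$. For each $j$, we have shown that $b'$ divides a non-zero element that involves no variable of $R_{w_j}$. Hence $n_j$ does not occur in $b'$, and each invertible variable of $R_{w_j}$ has the same exponent in all terms of $b'$. As this holds for every $j$, the element $b'$ is a unit. ∎

## VI. One-way definability

By Theorem 6 we can fix patterns $\pi_1,\dots,\pi_m$ whose cells $X_1,\dots,X_m$ cover $\mu(\Sigma^*)$. We take $\pi_1$ to be the empty word, so that $X_1=\{I\}$.

The union of these cells is the closure of $\mu(\Sigma^*)$, which is a monoid. For each letter $a$, the set $X_i\mu(a)$ is irreducible. We can therefore choose an index $i\cdot a$ with
$$X_i\,\mu(a)\subseteq X_{i\cdot a}.$$

**From divisibility to one-way definability.** The one-way automaton will keep track of a cell, together with a vector in a space of rational functions on that cell.

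**Proposition 11.** *If all patterns $\pi_i\pi_j$ are divisible, then P1 holds.*

*Proof.* For a word $v$, consider the linear functions
$$A_v(x)=\lambda x\mu(v)\alpha,\qquad B_v(x)=\lambda x\mu(v)\beta$$
of a matrix $x$. Say that $v$ is *defined at $i$* if $B_v$ does not vanish identically on $X_i$. In that case $F_{i,v}=A_v/B_v$ is an element of the function field $\Omega(X_i)$. Let $V_i$ be the $\Omega$-span of all these elements.

*Step 1: each $V_i$ has finite dimension.* We view $\Omega(X_i)$ inside the fraction field of $R_{\pi_i}$. For a matrix $y$, define $a_y,b_y\in R_{\pi_i}$ by
$$a_y(\bar n)=\lambda\,\mu(\pi_i(\bar n))\,y\,\alpha,\qquad b_y(\bar n)=\lambda\,\mu(\pi_i(\bar n))\,y\,\beta .$$
Thus $F_{i,v}=a_y/b_y$ for $y=\mu(v)$. It suffices to treat the words $v$ with $\mu(v)\in X_j$, for one $j$ at a time.

If $b_{\pi_i\pi_j}=0$, then $b_y=0$ for all $y\in X_j$, and none of these words is defined at $i$. Otherwise $a_{\pi_i\pi_j}/b_{\pi_i\pi_j}$ belongs to $R_{\pi_i}\otimes R_{\pi_j}$. It then belongs to $U\otimes R_{\pi_j}$ for some finite-dimensional subspace $U\subseteq R_{\pi_i}$. Let $f_1,\dots,f_t$ be a basis of $U$.

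The elements
$$a_y,\ b_yf_1,\ \dots,\ b_yf_t$$
lie in a fixed finite-dimensional space and depend linearly on $y$. Their linear dependence is therefore a closed condition on $y$. It holds when $y$ is the matrix of a word of $\pi_j$, so it holds on all of $X_j$.

If $b_y\ne0$, then $b_yf_1,\dots,b_yf_t$ are independent, and hence $a_y/b_y\in U$. So all the $F_{i,v}$ under consideration belong to $U$.

*Step 2: the transitions.* Fix $i$ and a letter $a$, and let $i'=i\cdot a$. The fractions in $\Omega(X_{i'})$ whose denominator does not vanish identically on $X_i\mu(a)$ form a ring. Substituting $x\mu(a)$ for the argument is a homomorphism from this ring to $\Omega(X_i)$. Whenever $av$ is defined at $i$, the ring contains $F_{i',v}$, and the homomorphism sends it to $F_{i,av}$.

Restrict the homomorphism to the span of these $F_{i',v}$, and extend it arbitrarily to a linear map $T_{i,a}:V_{i'}\to V_i$. Then
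$$T_{i,a}(F_{i\cdot a,\,v})=F_{i,av}\quad\text{whenever $av$ is defined at $i$.}\tag{2}$$

*Step 3: the automaton.* Let $\phi_i=F_{i,\varepsilon}$ if the empty word is defined at $i$, and $\phi_i=0$ otherwise. For $w=a_1\cdots a_n$, put $i_0=1$ and $i_l=i_{l-1}\cdot a_l$, and define
$$C(w)=T_{i_0,a_1}T_{i_1,a_2}\cdots T_{i_{n-1},a_n}(\phi_{i_n}).$$
This is a scalar, since $V_1\subseteq\Omega(X_1)=\Omega$. The series $C$ is rational over $\Omega$, being computed by block matrices acting on $\bigoplus_iV_i$.

Suppose that $B(w)\ne0$. For every $l$, the point $\mu(a_1\cdots a_l)$ of $X_{i_l}$ shows that the suffix $a_{l+1}\cdots a_n$ is defined at $i_l$. Applying (2) from right to left gives $C(w)=F_{1,w}=A(w)/B(w)$.

Finally, the weights of the automaton lie in a finite extension $E$ of $K$. Compose $C$ with a $K$-linear projection from $E$ onto $K$. The result is rational over $K$, because $E$ embeds in a matrix algebra over $K$. It still agrees with $F$ on its domain. ∎

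Lemma 9 and Propositions 10 and 11 show that P2 implies P1. They also show that P1 holds if and only if every pattern is divisible.

**Deciding one-way definability.** The multiplicative relations among finitely many non-zero elements of an explicitly given, finitely generated field form a computable lattice [14], [20]. So we can test whether a word $w$ is clean, and compute a basis of $\Gamma_w$ if it is. The Jordan form then gives $a_\pi$ and $b_\pi$ explicitly. Divisibility of a given pattern is therefore decidable.

We run two searches in parallel. The first enumerates one-way automata $C$ over $K$ and tests the identity $B\cdot(A-BC)=0$, which says that $C$ agrees with $F$ on its domain. The second looks for a pattern that is not divisible. Exactly one search succeeds, and the first provides the required automaton.

For $K=\mathbb Q$, Theorem 6 and Proposition 11 show that it suffices to test the patterns with at most $2c$ loops and size at most $2h^c$. Their number is elementary in the size of the two-way automaton. Each test takes elementary time, using Masser's bound on multiplicative relations recalled in the appendix. This completes the proof of Theorem 3. ∎

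## VII. Definability for transducers

We now return to transducers, and give two applications.

**Counting runs.** Consider a non-deterministic two-way transducer with output alphabet $\{t\}$ and with rational weights on its transitions. Assume that every cycle of configurations produces some output. The transducer assigns to each pair $(w,t^n)$ the total weight of the successful runs on $w$ with output $t^n$. If all weights are $1$, this is the number of such runs. Two transducers are *equivalent* if they assign the same weights. One-way transducers may produce output without reading a letter.

**Corollary 12.** *It is decidable whether such a transducer is equivalent to a one-way transducer with rational weights.*

*Proof.* The transducer is a two-way automaton over $\mathbb Q(t)$. The matrix $M_w$ is nilpotent at $t=0$, so $\det(I-M_w)$ has constant term $1$. Hence the domain is $\Sigma^*$, and the values lie in the principal ideal domain $\mathcal O$ of rational functions without a pole at $0$.

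A series with values in a principal ideal domain is rational over that domain as soon as it is rational over its fraction field [17, Chapter 7]. One-way automata over $\mathcal O$ compute the same series as one-way transducers with rational weights. So Theorem 3 applies. ∎

**Outputs in a group.** The combinatorics of periodic words used in [3], [4] is specific to free monoids. Theorem 6 allows outputs in any linear group, for instance in a free group, where outputs may cancel.

**Theorem 13.** *Let $H$ be a finitely generated group of invertible matrices over $K$. It is decidable whether a deterministic two-way transducer with outputs in $H$ is equivalent to a functional one-way transducer with outputs in $H$.*

*Proof.* Let $f$ be the computed function, and let $\bar f(w)=f(w)^{-1}$. Extend both by $0$ outside the domain.

An entry of $f(w)$ is a sum of products of entries of the output matrices, taken over all labellings of the successful run by matrix indices. Scalars commute, so a one-way automaton that guesses labelled crossing sequences computes this sum. The entries of $\bar f$ are rational too, by inverting and transposing the output matrices.

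Choose $\mu$ so that $f$, $\bar f$ and the characteristic function of the domain are linear functions of $\mu(w)$. We denote the first two linear functions by $f$ and $\bar f$ as well. The third takes only the values $0$ and $1$ on a cell, so it is constant there.

For a pattern $\pi$ with two loops, write $f(n,k)$ for $f(\pi(n,k))$, and similarly for $\bar f$. We show that $f$ is one-way definable if and only if every such pattern satisfies
$$f(n,k)\,\bar f(n',k)\,f(n',k')=f(n,k')\qquad\text{for all }n,n',k,k'\ge1. \tag{3}$$
This condition plays the role of the condition on inversions in [4]. It is trivial for patterns outside the domain.

Suppose that a functional one-way transducer computes $f$, and consider a pattern inside the domain. Let $t$ be an idempotent power of the transition monoid of that transducer. When $n$ and $k$ are multiples of $t$, there are successful runs that all have the same state between the two loops. So $f(n,k)$ is the product of an element depending on $n$ and an element depending on $k$, and (3) holds on multiples of $t$. As in Lemma 9, restriction to multiples of $t$ is injective on the ring of a pattern. Thus (3) holds everywhere.

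Conversely, assume (3), and take $\pi_i$ and $X_i$ as in Section VI. Suppose that the words of $\pi_i\pi_j$ lie in the domain, and consider
$$f\big(\pi_i(\bar n)\pi_j(\bar k)\big)\;f\big(\pi_i(\bar n')\pi_j(\bar k)\big)^{-1}.$$
If $\bar n$ and $\bar n'$ differ in one coordinate, then (3) shows that this element is unchanged when one coordinate of $\bar k$ changes. So it does not depend on $\bar k$. By telescoping, the same holds for all $\bar n,\bar n'$. By density,
$$f(xy)\,\bar f(x'y)\,f(x'y')=f(xy')\qquad\text{for }x,x'\in X_i,\ \ y,y'\in X_j. \tag{4}$$

Fix a word $s_i$ of each pattern $\pi_i$, and indices $a\cdot j$ with $\mu(a)X_j\subseteq X_{a\cdot j}$. For $w=a_1\cdots a_n$, define $i_l$ as before, and put $j_n=1$ and $j_{l-1}=a_l\cdot j_l$. The index $j_0$ determines whether $w$ is in the domain.

Suppose that it is, and let $h_l=f(a_1\cdots a_l\,s_{j_l})$. Then $h_0=f(s_{j_0})$ and $h_n=f(w)$, and (4) gives
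$$h_l=h_{l-1}\cdot\bar f(s_{i_{l-1}}s_{j_{l-1}})\,f(s_{i_{l-1}}\,a_l\,s_{j_l}).$$
The two words on the right lie in the domain, because their matrices belong to the cell of $\pi_{i_{l-1}}\pi_{j_{l-1}}$, as does $\mu(w)$. A one-way transducer can compute the $i_l$, guess the $j_l$, and output $h_0$ followed by these factors. It is unambiguous and computes $f$.

Condition (3) is decidable for a given pattern. Equivalence with a given unambiguous one-way transducer is an equality of rational series. Two parallel searches therefore decide the problem. ∎

For ordinary word outputs, take $H$ to be a free group. If $\mu(u)$ and $\mu(u')$ lie in the same $X_i$, then (4) shows that $f(uv)f(u'v)^{-1}$ takes finitely many values as $v$ varies. So $f(uv)$ and $f(u'v)$ differ only in prefixes of bounded length. By the criterion of Reutenauer and Schützenberger [21], $f$ is then one-way definable with word outputs. Theorem 13 thus contains the decidability result of [3], though not the complexity bound of [4].

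## VIII. Conclusions

We have characterized the one-way definable two-way automata over fields of characteristic zero, by a condition on single loops and by a condition on values. The characterization gives a decision procedure, elementary over $\mathbb Q$, and the Hadamard quotient theorem for arbitrary alphabets.

As for functional transducers [4], a global question is reduced to loops. The finite semigroup of effects and its factorization forests are replaced by finitely many dense patterns, and periodicity of words is replaced by divisibility of polynomials.

Three questions remain open. We have not determined the exact complexity of the problem. Our arguments need characteristic zero, notably in Lemma 8. Finally, Corollary 12 is restricted to unary outputs. We do not know whether one-way definability is decidable for weighted two-way transducers that output words over several letters.

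## Appendix

We prove the second statement of Theorem 6. Let $K=\mathbb Q$. The letter $c$ denotes numbers bounded by an elementary function of $d$, which may change from one occurrence to the next. We always assume $s\ge h$.

A root of unity of degree at most $d!$ has order at most $2(d!)^2$, so we can take $p\le c$.

**Degrees of cells.** *The cell of a pattern with at most $c$ loops and size at most $s$ is the zero set of polynomials of degree at most $s^c$.*

The eigenvalues of a loop $w$ have degree at most $d$ and logarithmic height at most $s^c$. By Masser's theorem [20], their multiplicative relations are generated by relations with exponents at most $s^c$ in absolute value. Let $\xi_1,\dots,\xi_k$ be the non-zero eigenvalues. The closure of the points $(n,\xi_1^n,\dots,\xi_k^n)$, taken in $\Omega\times(\Omega^*)^k$, is the product of a line with the torus defined by these relations. The matrix $\mu(w)^n$ is a polynomial of degree at most $d$ in the coordinates of such a point.

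So the cell is the closure of a projection of a variety defined by equations of degree at most $s^c$ in at most $c$ variables. We now use three facts from [22]. By Bézout's inequality, that variety has degree at most $s^c$. Projection does not increase the degree. A variety of degree $\delta$ is the zero set of polynomials of degree at most $\delta$.

**Bounds in Lemma 8.** *If $|g|\le s$, then $G_g$ is covered by patterns with at most $c$ loops and size at most $s^c$.*

The process has at most $d^2$ rounds. Each round at most doubles the number of loops and adds one, so there are at most $c$ loops throughout.

Suppose that the current pattern has size at most $s'$, with $s'\geq s$, and that rule 2 or rule 3 applies to $z=gxg$. Then a defining polynomial of the current cell, of degree at most $(s')^c$, is non-zero at $\mu(z)^p$, or at $\mu(z)\,y\,\mu(z)^{-1}$ for some fixed $y\in N$.

Identify $e\,\Omega^{d\times d}e$ with the $r\times r$ matrices. Under this identification, the determinant of $\mu(gxg)$ is non-zero exactly when $gxg\in W_g$. Multiply the above value by a power of this determinant, large enough to clear denominators and leave one factor. We obtain a polynomial in $\mu(x)$ of degree at most $(s')^c$, whose non-vanishing implies that the rule applies. By Lemma 7 we can choose $|x|\le(s')^c$. After at most $d^2$ rounds, the size is still at most $s^c$.

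It remains to choose short representatives of the cosets. Since $N$ is connected and has finite index, it is the identity component of $G_g$. By Platonov's lemma, $G_g=EN$ for some finite subgroup $E$. By Jordan's theorem, $E$ has an abelian subgroup of index at most $c$ (see [19] for both results). This abelian subgroup is diagonalizable, so it is generated by at most $d$ elements. As $G_g/N$ has exponent dividing $p$, its order is at most $c\,p^d$, hence at most $c$.

Any union of cosets of $N$ is therefore defined in $\mathbb G$ by polynomials of degree at most $s^c$. Apply Lemma 7 as above to the union of all cosets but one. It shows that the remaining coset contains $\mu(z)$ for some $z\in W_g$ with $|z|\le s^c$.

**Bounds in the induction on ranks.** The case $r=d$ is the previous bound with $s=h$. Suppose now that the patterns of $\mathcal X$ have at most $c$ loops and size at most $s$. The words $g,x,y$ in Claim 2 then have length at most $cs$.

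By Claims 1 and 2, each new pattern is a concatenation of at most $c$ items. Each item is one of these words, a pattern of $\mathcal X$ or $\mathcal Y$, or a pattern from the cover of some $G_g$. So the new patterns have at most $c$ loops and size at most $s^c$.

There are $d$ induction steps. Each multiplies the number of loops by at most $c$, and raises the size to a power at most $c$. The final patterns therefore have at most $c$ loops and size at most $h^c$. ∎
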